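\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\ZZ{{\mathbf Z}}
\def\NN{{\mathbf N}}
\def\AAA{{\mathbf A}}
\def\RR{{\mathbf R}}
\def\QQ{{\mathbf Q}}
\def\CC{{\mathbf C}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frm{\mathfrak{m}}
\def\ba{\underline{\mathfrak{a}}}
\def\bb{\underline{\mathfrak{b}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\LCT}{LCT}
\newcommand{\llb}{[\negthinspace[}
\newcommand{\rrb}{]\negthinspace]}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Contact loci and sequences of LCT-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

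\begin{abstract}
Libgober and Musta\c{t}\u{a} proved that a Hausdorff limit of LCT-polytopes $P_m$, coming from smooth germs of fixed dimension, is an LCT-polytope and equals the intersection of all but finitely many of the $P_m$. We give a short proof, based on the observation that the codimension of a contact locus is subadditive in the orders of contact. The proof needs no vanishing or connectedness theorem. The Ascending Chain Condition for log canonical thresholds on smooth varieties is not assumed, and follows as a special case.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, and let $\fra_1,\ldots,\fra_r$ be nonzero ideals vanishing at a point $x$ of a smooth $n$-dimensional variety $X$ over $k$. The exponents $\lambda\in\RR_+^r$ for which $(X,\fra_1^{\lambda_1}\cdots\fra_r^{\lambda_r})$ is log canonical at $x$ form a rational polytope, the \emph{LCT-polytope} of these ideals. For one ideal, it is the segment from $0$ to the log canonical threshold.

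Libgober and Musta\c{t}\u{a} described in \cite{LM} the limits of such polytopes, with $n$ and $r$ fixed. If $(P_m)_{m\geq 1}$ has limit $Q$ in the Hausdorff metric, then $Q=\bigcap_{m\geq m_0}P_m$ for some $m_0$. Moreover, inside the coordinate subspace that it spans, $Q$ is the LCT-polytope of a tuple of ideals in $K\llb x_1,\ldots,x_n\rrb$, for an extension $K$ of $k$. In particular, LCT-polytopes satisfy the Ascending Chain Condition (ACC).

Their argument starts from the ACC for log canonical thresholds on smooth varieties, conjectured by Shokurov and proved by de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}. That theorem has two ingredients. One is a construction of limit ideals, by ultrafilters in \cite{dFM} or by generic limits in \cite{Kol}. The other, and deeper, one is the $\frm$-adic semicontinuity theorem. Koll\'ar \cite{Kol} obtained it from the Minimal Model Program, and \cite{dFEM} derives it from the Connectedness Theorem, hence from Kawamata--Viehweg vanishing. Han, Li and Qi \cite{HLQ} later proved the ACC for LCT-polytopes on log canonical pairs, using \cite{HMX} and the boundedness of Fano varieties.

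In this note we prove the theorem of \cite{LM} directly. Consider the arcs that have order at least $u_0$ along the maximal ideal and at least $u_i$ along each $\fra_i$, and let $c(u)$ be the codimension of this set. By letting two points of the affine line collide, we show that
$$c(u+w)\leq c(u)+c(w).$$
Log canonicity says that $c$ is bounded below by a linear function. Just as a local minimum of a convex function is a global one, such a bound holds everywhere once it holds on a cone around a point of equality. On such a cone, $c$ depends only on a fixed truncation of the ideals, and truncations are easy to compare with their limit. This argument replaces both the $\frm$-adic semicontinuity theorem and the ACC for thresholds. Besides log resolutions and standard facts on families of varieties, we use only the correspondence between arcs and divisorial valuations of Ein, Lazarsfeld and Musta\c{t}\u{a} \cite{ELM}.

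Several steps come from earlier work. The limit ideals are those of \cite{dFM}. Spreading out a resolution of their truncations, and adding the maximal ideal to produce a divisor over the closed point, follow \cite{Kol} and \cite[\S\S4--5]{dFEM}. Collision of jets underlies the factorization structure on jet spaces \cite{BD}, and the use of scaling together with semicontinuity of dimension is from \cite{Mus}. We know of no reference for the inequality above. A related inequality for thresholds of graded sequences of ideals is deduced in \cite{XZ} from the summation formula for multiplier ideals.

Section~2 develops the properties of the function $c$, and Section~3 applies them to sequences of polytopes.

\section{Basics of contact loci}

All ground fields are algebraically closed of characteristic zero, and $n\geq 1$. We write $\NN$ and $\RR_+$ for the nonnegative integers and reals. Put $R=k\llb x_1,\ldots,x_n\rrb$ and $X=\Spec(R)$, and let $\frm$ be the maximal ideal. Log resolutions exist on $X$ by \cite{Tem}. A log resolution on a smooth variety induces one on the completion at a point (see the proof of \cite[Proposition~2.7]{dFM}), so the formal setting covers that of the Introduction.

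By a \emph{tuple} we mean a list $\ba=(\fra_1,\ldots,\fra_r)$ of proper ideals of $R$, possibly zero. We always set $\fra_0=\frm$. If the ideals are nonzero, a log resolution $Y\to X$ of $\fra_0\cdots\fra_r$ carries a simple normal crossings divisor $\sum_{j=1}^NE_j$ with
\begin{equation}\label{res}
K_{Y/X}=\sum_j\kappa_jE_j,\qquad
\fra_i\cdot\cO_Y=\cO_Y\Big(-\sum_j\alpha_{i,j}E_j\Big)\quad(0\leq i\leq r),
\end{equation}
and $\LCT(\ba)$ is the rational polytope
$$\Big\{\lambda\in\RR_+^r\ \Big|\ \sum_{i=1}^r\alpha_{i,j}\lambda_i\leq\kappa_j+1\text{ for all }j\Big\}.$$
For $r=0$ this is $\{0\}$. The \emph{numerical data} of the resolution are the $\kappa_j$, the $\alpha_{i,j}$, and the list of sets $J$ with $\bigcap_{j\in J}E_j\neq\emptyset$.

Let $\Lambda=\ZZ_{>0}^{r+1}$. For any tuple $\ba$ and any $u=(u_0,\ldots,u_r)\in\Lambda$, consider the contact locus
$$C(u)=\{\gamma\in(t\,k\llb t\rrb)^n\mid t^{u_i}\text{ divides }f(\gamma)\text{ for all }f\in\fra_i,\ 0\leq i\leq r\}.$$
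It suffices to impose these conditions on generators. For $M\geq\max_iu_i$, the set $C(u)$ is the inverse image of a closed subset $C_M(u)$ of $(k[t]/(t^M))^n=\AAA^{nM}$, which contains $0$. We put
$$c(u)=c_{\ba}(u)=nM-\dim C_M(u).$$
This number does not depend on $M$.

The set $\Lambda$ is the increasing union of the cones
$$\Lambda_d=\{u\in\Lambda\mid u_i\leq du_0\text{ for all }i\},\qquad d\geq 1.$$
An arc of order $\geq u_0$ along $\frm$ has order $\geq du_0$ along $\frm^d$. Therefore
\begin{equation}\label{trunc}
c_{\ba}=c_{\ba+\frm^d}\quad\text{on }\Lambda_d,
\end{equation}
where $\ba+\frm^d=(\fra_1+\frm^d,\ldots,\fra_r+\frm^d)$. These truncated ideals are extended from ideals of $k[x_1,\ldots,x_n]$ that vanish only at the origin.

\begin{proposition}\label{subadd}
For every tuple and all $u,w\in\Lambda$, we have
$$c(u+w)\leq c(u)+c(w).$$
\end{proposition}

\begin{proof}
By (\ref{trunc}) with $d$ large, we may assume that each $\fra_i$ is generated by a finite set $F_i$ of polynomials, with $F_0=\{x_1,\ldots,x_n\}$. Fix $M\geq\max_i\{u_i,w_i\}$, and let $V=\AAA^{2nM}$ be the space of $n$-tuples of polynomials in $t$ of degree $<2M$. Let $Z\subseteq V\times\AAA^1$ consist of the pairs $(\gamma,z)$ such that
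$$t^{u_i}(t-z)^{w_i}\ \text{ divides }\ f(\gamma(t))\qquad\text{for all }f\in F_i,\ 0\leq i\leq r.$$
This set is closed, since we divide by monic polynomials in $t$. It contains $\{0\}\times\AAA^1$, since every $f\in F_i$ vanishes at the origin.

The fiber $Z_0$ is $C_{2M}(u+w)$. For $z\neq 0$, the Chinese Remainder Theorem shows that $\gamma\mapsto(\gamma(t),\gamma(t+z))\bmod t^M$ is a linear isomorphism $V\to\AAA^{nM}\times\AAA^{nM}$. It identifies $Z_z$ with $C_M(u)\times C_M(w)$.

The connected group $k^*$ acts on $C_M(u)$ by $\gamma(t)\mapsto\gamma(at)$, and so it preserves each irreducible component. Letting $a$ go to $0$, we see that each component contains $0$. The same holds for $C_M(w)$. Hence for $z\neq 0$ the dimension of $Z_z$ \emph{at the point $0$} is $2nM-c(u)-c(w)$. The local dimension of the fibers of $Z\to\AAA^1$ is upper semicontinuous on $Z$ \cite[13.1.3]{EGA}. Applying this along $\{0\}\times\AAA^1$ gives
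$$2nM-c(u+w)=\dim Z_0\geq 2nM-c(u)-c(w),$$
as required.
\end{proof}

We next recall how $c$ is computed on a resolution. A \emph{divisorial valuation} is one of the form $v=q\cdot\ord_E$, where $q$ is a positive integer and $E$ is a prime divisor on some resolution $Y\to X$. Its log discrepancy is $A(v)=q(1+\ord_E(K_{Y/X}))$. The same definitions apply to $\AAA^n$. We use the following result of \cite{ELM}, in the form given over any perfect field in \cite[Theorem~A]{Zhu}.

\begin{theorem}\label{dictionary}
Let $C$ range over the irreducible closed cylinders in the arc space of $\AAA^n$ (inverse images of irreducible closed sets of jets) that do not dominate $\AAA^n$. The order $\ord_C$ along the generic arc of $C$ is a divisorial valuation, and $\codim C\geq A(\ord_C)$. Conversely, every divisorial valuation $v$ equals $\ord_C$ for some such $C$ with $\codim C=A(v)$.
\end{theorem}

\begin{lemma}\label{formula}
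If the $\fra_i$ are nonzero, then for every resolution as in {\rm (\ref{res})},
\begin{equation}\label{min}
c(u)=\min_{\nu}\sum_j(\kappa_j+1)\nu_j,
\end{equation}
where $\nu\in\NN^N$ is subject to $\bigcap_{\nu_j>0}E_j\neq\emptyset$ and $\sum_j\alpha_{i,j}\nu_j\geq u_i$ for $0\leq i\leq r$. In particular, the numerical data determine $c$.
\end{lemma}

\begin{proof}
Both on $X$ and on $\AAA^n$, the right-hand side of (\ref{min}) equals
$$b(u):=\min\{A(v)\mid v\text{ divisorial},\ v(\fra_i)\geq u_i\text{ for }0\leq i\leq r\}.$$
Indeed, given $v$, put $\nu_j=v(E_j)$. The $E_j$ with $\nu_j>0$ contain the center of $v$, and $v(\fra_i)=\sum_j\alpha_{i,j}\nu_j$. Also $A(v)\geq\sum_j(\kappa_j+1)\nu_j$, since $(Y,\sum_jE_j)$ is log canonical. Conversely, given $\nu$, the monomial valuation with weights $\nu_j$ along a component of $\bigcap_{\nu_j>0}E_j$ is divisorial and gives equality. (For these standard facts on excellent regular schemes, see \cite[\S\S3, 5]{JM}.)

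It remains to prove $c(u)=b(u)$. If $u\in\Lambda_d$, neither side changes when $\ba$ is replaced by $\ba+\frm^d$. We may thus assume that the $\fra_i$ come from ideals on $\AAA^n$ vanishing only at the origin. Take a log resolution on $\AAA^n$ with all $E_j$ over the origin. Its pull-back to $X$ has the same numerical data, so $b(u)$ may be computed on $\AAA^n$. The first part of Theorem~\ref{dictionary}, applied to the components of $C(u)$, gives $c(u)\geq b(u)$. The second part, applied to a valuation computing $b(u)$, gives a cylinder of codimension $b(u)$ inside $C(u)$.
\end{proof}

For any tuple, define the convex set
$$P(\ba)=\Big\{\lambda\in\RR_+^r\ \Big|\ \sum_{i=1}^r\lambda_iu_i\leq c_{\ba}(u)\text{ for all }u\in\Lambda\Big\}.$$
It lies in $[0,n]^r$, because $c(1,\ldots,1)=n$. For $I\subseteq\{1,\ldots,r\}$, let $j_I\colon\RR^I\hookrightarrow\RR^r$ be the coordinate inclusion.

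\begin{lemma}\label{polytope}
Let $\ba$ be a tuple, and let $I=\{i\geq 1\mid\fra_i\neq 0\}$.
\begin{enumerate}
\item[i)] We have $P(\ba)=j_I(\LCT((\fra_i)_{i\in I}))$.
\item[ii)] For every $\lambda\in P(\ba)$ there are $\lambda_0\geq 0$ and $w\in\Lambda$ such that the function $L(u)=\sum_{i=0}^r\lambda_iu_i$ satisfies $L\leq c$ on $\Lambda$ and $L(w)=c(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\fra_i=0$, then $c$ does not depend on $u_i$, which forces $\lambda_i=0$ on $P(\ba)$. We may discard these ideals, taking $w_i=1$ for them, and choose a resolution as in (\ref{res}). Given $\lambda\in\RR_+^r$, put
$$\alpha_j=(\alpha_{0,j},\ldots,\alpha_{r,j}),\qquad
\delta_j=\kappa_j+1-\sum_{i=1}^r\alpha_{i,j}\lambda_i.$$
The closed fiber of $Y\to X$ is the union of the $E_p$ with $\alpha_{0,p}>0$. For these $p$ we have $\alpha_p\in\Lambda$, since $\fra_i\subseteq\frm$.

Suppose that $\lambda\in\LCT(\ba)$, that is, all $\delta_j\geq 0$. Choose $p$ minimizing $\delta_p/\alpha_{0,p}$ among the indices with $\alpha_{0,p}>0$, and let $\lambda_0$ be this minimum. Then $L(\alpha_j)\leq\kappa_j+1$ for all $j$, with equality for $j=p$. By (\ref{min}) we get $L\leq c$, and in particular $\lambda\in P(\ba)$. We also get $c(\alpha_p)\leq\kappa_p+1=L(\alpha_p)$, so ii) holds with $w=\alpha_p$.

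Suppose instead that some $\delta_j<0$. By properness $E_j$ meets the closed fiber, hence some $E_p$ with $\alpha_{0,p}>0$ (possibly $p=j$). For $u=\ell\alpha_j+\alpha_p$ and $\ell\gg 0$, formula (\ref{min}) gives $c(u)-\sum_{i=1}^r\lambda_iu_i\leq\ell\delta_j+\delta_p<0$. Thus $\lambda\notin P(\ba)$.
\end{proof}

Subadditivity now lets us pass from one cone $\Lambda_d$ to all of $\Lambda$.

\begin{proposition}\label{cone}
For every tuple $\ba$ there is $d$ with the following property. If $\bb$ is a tuple of $r$ ideals, possibly over another field, and $c_{\bb}=c_{\ba}$ on $\Lambda_d$, then $P(\ba)\subseteq P(\bb)$.
\end{proposition}

\begin{proof}
Since $P(\ba)$ is a polytope and $P(\bb)$ is convex, it suffices to treat one vertex $\lambda$ of $P(\ba)$ at a time, and then take the largest $d$. Let $L$ and $w$ be as in Lemma~\ref{polytope} ii), and choose $d$ with $w_i<dw_0$ for all $i$. Given any $u\in\Lambda$, both $w$ and $u+\ell w$ lie in $\Lambda_d$ for $\ell\gg 0$. Applying Proposition~\ref{subadd} $\ell$ times, we obtain
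\begin{align*}
c_{\bb}(u)&\geq c_{\bb}(u+\ell w)-\ell c_{\bb}(w)=c_{\ba}(u+\ell w)-\ell c_{\ba}(w)\\
&\geq L(u+\ell w)-\ell L(w)=L(u).
\end{align*}
As $\lambda_0\geq 0$, this shows that $\lambda\in P(\bb)$.
\end{proof}

\begin{remark}
By (\ref{trunc}), the hypothesis holds whenever $\bb+\frm^d=\ba+\frm^d$. Thus a sufficiently small $\frm$-adic perturbation of the ideals can only enlarge the LCT-polytope. This recovers a form of the semicontinuity theorem of \cite{Kol} and \cite{dFEM}.
\end{remark}

\section{Convergent sequences of LCT-polytopes}

For $m\geq 1$, let $\ba^{(m)}=(\fra_1^{(m)},\ldots,\fra_r^{(m)})$ be a tuple of proper nonzero ideals in $R$, and put $P_m=\LCT(\ba^{(m)})$. The next two statements are Theorems~3.3 and 3.6 of \cite{LM}.

\begin{theorem}\label{limit}
Suppose that $(P_m)$ converges in the Hausdorff metric to a compact set $Q\subseteq\RR^r$. Let $I$ be the set of indices of the coordinates that do not vanish identically on $Q$. Then there are an algebraically closed extension $K$ of $k$ and proper nonzero ideals $\fra_i\subset K\llb x_1,\ldots,x_n\rrb$, for $i\in I$, such that $Q=j_I(\LCT((\fra_i)_{i\in I}))$. If $k$ has infinite transcendence degree over $\QQ$, one can take $K=k$.
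\end{theorem}

\begin{theorem}\label{strong}
Under the same hypothesis, $Q=\bigcap_{m\geq m_0}P_m$ for some $m_0$.
\end{theorem}

\begin{corollary}
Every increasing sequence $P_1\subseteq P_2\subseteq\cdots$ of LCT-polytopes, with $n$ and $r$ fixed, stabilizes. In particular, log canonical thresholds on smooth $n$-dimensional varieties satisfy the ACC.
\end{corollary}

\begin{proof}
The $P_m$ lie in $[0,n]^r$, so they converge to the closure $Q$ of their union. Theorem~\ref{strong} gives $Q\subseteq P_m\subseteq Q$ for $m\geq m_0$.
\end{proof}

To prove the theorems, we form limit ideals as in \cite{dFM}. Fix a nonprincipal ultrafilter $\cU$ on the positive integers. A property holds for \emph{almost all} $m$ if it holds on a member of $\cU$. Recall that the members of $\cU$ are infinite sets, and that $\cU$ is closed under finite intersections. Let $K$ be the ring of sequences in $k$, two sequences being identified if they agree for almost all $m$. This is an algebraically closed field containing $k$. Taking classes of coefficients gives a surjective ring homomorphism
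$$\prod_{m\geq 1}R\longrightarrow K\llb x_1,\ldots,x_n\rrb,\qquad (f^{(m)})_m\longmapsto[f^{(m)}].$$
Let $\fra_i$ be the image of $\prod_m\fra_i^{(m)}$. This is a proper ideal, possibly zero. We write $\ba=(\fra_1,\ldots,\fra_r)$, $c=c_{\ba}$ and $c_m=c_{\ba^{(m)}}$.

\begin{lemma}\label{transfer}
Fix $d\geq 1$. For almost all $m$, the functions $c_m$ and $c$ agree on the whole of $\Lambda_d$.
\end{lemma}

\begin{proof}
Let $e=\dim_kR/\frm^d$. For $1\leq i\leq r$, choose polynomials $g_{i,1}^{(m)},\ldots,g_{i,e}^{(m)}$ of degree $<d$ that span the image of $\fra_i^{(m)}$ in $R/\frm^d$. Taking classes of linear combinations shows that the polynomials $g_{i,h}=[g_{i,h}^{(m)}]$ span over $K$ the image of $\fra_i$ modulo $(x_1,\ldots,x_n)^d$. On $\AAA^n_K$, put
$$\frb_0=(x_1,\ldots,x_n),\qquad\frb_i=(g_{i,1},\ldots,g_{i,e})+\frb_0^d,$$
and define $\frb_i^{(m)}$ on $\AAA^n_k$ in the same way. By (\ref{trunc}) and Lemma~\ref{formula}, it suffices to show that for almost all $m$, the $\frb_i$ and the $\frb_i^{(m)}$ have log resolutions with the same numerical data and with all $E_j$ over the origin.

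Choose a log resolution of $\frb_0\cdots\frb_r$ that is an isomorphism away from the origin. The resolution, the components $E_j$ of its fiber over the origin, and the $g_{i,h}$ are defined over a finitely generated $k$-subalgebra $B\subset K$. After inverting a nonzero element of $B$, we may assume the following, by generic smoothness and constructibility \cite[\S\S8--9]{EGA}. The model is smooth over $B$, proper over $\AAA^n_B$, and isomorphic to it away from the zero section. The $E_j$ have relative simple normal crossings and geometrically irreducible fibers, and the equalities (\ref{res}) hold over $B$. Each intersection of some of the $E_j$ is empty or surjects onto $\Spec(B)$. Every $k$-algebra homomorphism $B\to k$ then yields a log resolution of the specialized ideals, with the same numerical data.

Choose a finite list of generators of $B$ that includes the coefficients of the $g_{i,h}$. Represent each generator by a sequence in $k$, using for these coefficients the ones of the $g_{i,h}^{(m)}$. The ideal of relations among the generators is finitely generated. Hence, for almost all $m$, the $m$-th terms of the sequences satisfy all the relations. They define a homomorphism $B\to k$ that specializes each $\frb_i$ to $\frb_i^{(m)}$.
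\end{proof}

\begin{proof}[Proof of Theorem~\ref{limit}]
By Lemma~\ref{polytope} i), we have $P_m=P(\ba^{(m)})$. Proposition~\ref{cone} and Lemma~\ref{transfer} therefore give
\begin{equation}\label{incl}
P(\ba)\subseteq P_m\quad\text{for almost all }m.
\end{equation}
A point lying in infinitely many $P_m$ has distance zero from $Q$, so $P(\ba)\subseteq Q$.

Conversely, write $\lambda\in Q$ as a limit of points $\lambda^{(m)}\in P_m$, and fix $u\in\Lambda$. By Lemma~\ref{transfer}, we have $\sum_{i=1}^r\lambda_i^{(m)}u_i\leq c_m(u)=c(u)$ for infinitely many $m$. Passing to the limit shows that $\lambda\in P(\ba)$.

Thus $Q=P(\ba)$. An LCT-polytope of nonzero ideals contains a positive multiple of each basis vector. Lemma~\ref{polytope} i) then shows that $I=\{i\geq 1\mid\fra_i\neq 0\}$ and that $Q$ has the asserted form.

Finally, the coefficients of finite sets of generators of the $\fra_i$ lie in a countable subfield $F\subseteq K$. If $k$ has infinite transcendence degree over $\QQ$, then $F$ embeds in $k$, and the images of the generators define a tuple in $R$. The sets $C_M(u)$ are cut out by equations over $F$, and dimension is invariant under field extension. The new tuple therefore has the same function $c$, and hence the same polytope.
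\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
If the set $S=\{m\mid Q\not\subseteq P_m\}$ were infinite, we could choose $\cU$ with $S\in\cU$. Since $Q=P(\ba)$ for every choice of $\cU$, this would contradict (\ref{incl}). Hence $S$ is finite, and for $m_0$ large we have $Q\subseteq\bigcap_{m\geq m_0}P_m\subseteq Q$.
\end{proof}

\begin{remark}
If $\fra_i^{(m)}=(f_i^{(m)})$ for all $m$, then $\fra_i$ is generated by $[f_i^{(m)}]$. So the same proof gives the variant for principal ideals noted in \cite{LM}.
\end{remark}

\end{document}
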